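\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\sM}{\mathsf M}
\newcommand{\rB}{\mathrm B}

\title{Nonlinear real-time correlators in the Kerr/CFT correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute retarded three-point functions in the near-horizon geometries of extreme and near-extremal Kerr and Kerr-Newman black holes. For scalars with a cubic potential we evaluate the bulk integral exactly, for generic real or complex conformal weights, and show that it equals the correlator of a thermal 2D CFT. This agreement had been established only for $h_3=h_1+h_2$. For fields of any integer spin with any local covariant action, including Einstein and Einstein-Maxwell theory, the three-point function is a combination of two explicit functions of the frequencies, with coefficients given by angular integrals. We also derive the two-point formula that Chen and Chu proposed for photons and gravitons, and show that it fixes the left-moving weight only modulo integers. Three-point functions do not have this ambiguity. For a minimally coupled axisymmetric photon they exclude the usual assignment $h_L=h_R\pm1$.
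\end{abstract}

\section{Introduction}

The throat of a rapidly rotating black hole has more symmetry than the black hole itself \cite{BH}. The Kerr/CFT correspondence \cite{GHSS} proposes that gravity in this near-horizon extreme Kerr (NHEK) region is described by a two-dimensional conformal field theory. See \cite{Guica} for a recent critical review.

Most of the dynamical evidence comes from linear perturbations. Absorption probabilities near the superradiant bound have the form of thermal CFT spectral functions \cite{BHSS,HSS}. Chen and Chu \cite{CC} obtained the retarded two-point functions themselves, by applying the real-time prescription of \cite{SS,IL} to NHEK and to its finite-temperature version, near-NHEK. For separable perturbations of spin $s$ they found the CFT form with $h_L=h_R-s$. For $s\neq0$ they used a working prescription that they did not derive. The spin-$\frac12$ case was later obtained from the action \cite{BS}.

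Much less is known beyond linear order. Becker, Cremonini and Schulgin \cite{BCS} estimated the scalar three-point integral by dividing it into regions. They found agreement with the CFT when $h_3=h_1+h_2$, where the correlator is a product of two-point functions. Becker, Cabrera and Su \cite{BCSu} computed the CFT side for general weights and left the comparison with near-NHEK as an open problem. To our knowledge it has remained open, although the CFT form has since been used as an input in the study of nonlinear ringdown \cite{KPRR}.

In this paper we solve this problem for the retarded correlator and extend the solution to fields with spin. The main formula is \eqref{main}. It gives the scalar three-point function, including its structure constant, and it covers the complex weights of the modes with $|m|$ close to $l$. Scalar tree diagrams with any number of legs obey the conformal Ward identities \eqref{ward}. For arbitrary tensor fields we derive the two-point function \eqref{two} and the three-point function \eqref{spin}. No decoupled master equation is needed, so the coupled gravito-electromagnetic perturbations of Kerr-Newman are included. Finally, an exactly solvable example shows that the agreement with a CFT does not extend to photons with the weights assigned in \cite{CC}.

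Several of our tools come from earlier work. The coordinates of section 2 are the standard BTZ ones, used for Kerr in \cite{CMS}. Reducing a diagram in a deformed geometry to an AdS diagram with momentum-dependent weights is familiar from Schr\"odinger holography \cite{Schr}, and correlators of this type occur in $J\bar T$-deformed CFTs \cite{Guica}. The inversion in section 4.2 is a Lorentzian version of the one in \cite{FMMR}. Real-time three-point functions in AdS black holes and thermal CFTs were studied in \cite{BVWA,JLR,PW,Toni}. The isometries were used to separate tensor equations on NHEK in \cite{CS}, and to constrain linear response in \cite{GZ}.

Section 2 reviews the geometry, and section 3 gives the CFT predictions. In section 4 we compute the correlators in near-NHEK, first for scalars and then for other fields. Sections 5 and 6 treat NHEK and Kerr-Newman. Section 7 discusses the results and their limits.

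\section{Review of the Near-NHEK Geometry}

The near-NHEK metric with angular momentum $J$ is \cite{BHSS}
\begin{equation}\label{metric}
ds^2=\Sigma\Big[-r(r+2\alpha)dt^2+\frac{dr^2}{r(r+2\alpha)}+d\theta^2+\Lambda^2\big(d\phi+(r+\alpha)dt\big)^2\Big],
\end{equation}
where $\Sigma=J(1+\cos^2\theta)$, $\Lambda=2\sin\theta/(1+\cos^2\theta)$ and $\alpha=2\pi T_R$. The left-moving temperature is $T_L=1/2\pi$. We use
\begin{equation}
u=\alpha t,\qquad v=-\phi,\qquad \rho=1+\frac r\alpha,\qquad \zeta=\frac{\rho-1}{\rho+1}.
\end{equation}
Then $e^{-i\omega t+im\phi}=e^{-inu-ipv}$, with $n=\omega/\alpha$ and $p=m$.

Setting $\Lambda=1$ at fixed $\theta$ and unwrapping $v$ gives an auxiliary AdS$_3$,
\begin{equation}\label{ads}
\frac14\Big[-(\rho^2-1)du^2+\frac{d\rho^2}{\rho^2-1}+(dv-\rho\,du)^2\Big]=\frac{dz^2-dx\,dy}{z^2},
\end{equation}
where
\begin{equation}
x=\sqrt\zeta\,e^{u},\qquad y=-\sqrt\zeta\,e^{-v},\qquad z=\sqrt{1-\zeta}\,e^{(u-v)/2}.
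\end{equation}
The exterior $\rho>1$ is the wedge $x>0>y$, and $du\,dv\,d\rho=4\,dx\,dy\,dz/z^3$. Define
\begin{equation}
E_\pm=e^{\mp v}\Big(\frac{\partial_u+\rho\,\partial_v}{\sqrt{\rho^2-1}}\pm\sqrt{\rho^2-1}\,\partial_\rho\Big).
\end{equation}
These are Killing vectors of \eqref{ads}, since $E_-=\partial_y$ and the reflection $(u,v)\to(-u,-v)$ maps $E_-$ to $-E_+$. Together with $\partial_v$ they generate $SL(2,R)_L$. Exchanging $u$ and $v$ gives the commuting $SL(2,R)_R$. Both have the Casimir
\begin{equation}
\cC=\partial_\rho(\rho^2-1)\partial_\rho-\frac{\partial_u^2+\partial_v^2+2\rho\,\partial_u\partial_v}{\rho^2-1}.
\end{equation}
The inverse of the metric \eqref{metric} is the symmetric tensor $\Sigma^{-1}(-E_+E_-+\partial_\theta^2+\Lambda^{-2}\partial_v^2)$. Hence $SL(2,R)_R$ and $\partial_v$ are isometries of near-NHEK. The $E_\pm$ are not, but they belong to an $SL(2,R)_R$-invariant frame.

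\section{Three-point Correlators in 2D CFT}

We take $u$ and $v$ as null coordinates of the CFT, in units where both temperatures are $1/2\pi$. The retarded two-point function of a primary is proportional to
\begin{equation}\label{cft2}
\frac{\Gamma(h_L-ip)\,\Gamma(h_R-in)}{\Gamma(1-h_L-ip)\,\Gamma(1-h_R-in)}.
\end{equation}
In Kerr/CFT the weights depend on $m$. As in \cite{BHSS,CC}, a CFT prediction means the Fourier transform over the whole plane at fixed weights, evaluated afterwards at the weights and momenta of the bulk modes.

Consider three primaries with $h_L=h_R=h_i$, and define
\begin{equation}
H=h_1+h_2+h_3,\qquad h_{12}=H-2h_3,\qquad h_{13}=H-2h_2,\qquad h_{23}=H-2h_1 .
\end{equation}
We assume throughout that
\begin{equation}\label{generic}
H,\ h_{12},\ h_{13},\ h_{23}\notin\mathbb Z .
\end{equation}
At spacelike separations the three-point function is $C_{123}\Pi$, with
\begin{equation}\label{Pi}
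\Pi=\prod_{i<j}\Big|4\sinh\frac{u_{ij}}2\sinh\frac{v_{ij}}2\Big|^{-h_{ij}},\qquad u_{ij}=u_i-u_j .
\end{equation}
Let $\epsilon_{ij}=1$ if point $i$ is in the future light cone of point $j$, and $\epsilon_{ij}=0$ otherwise. A pair with $\epsilon_{ij}=1$ contributes a factor $e^{-i\pi h_{ij}}$ when $O_i$ stands to the left of $O_j$, and $e^{i\pi h_{ij}}$ in the other order. For times $t_3>t_1>t_2$ this gives
\begin{equation}
-\langle[[O_3,O_1],O_2]\rangle=4C_{123}\,\Pi\,\sin(\pi\epsilon_{31}h_{13})\,\sin\pi(\epsilon_{32}h_{23}+\epsilon_{12}h_{12}).
\end{equation}
The retarded function is this expression for $t_3>t_1>t_2$, its image under $1\leftrightarrow2$ for $t_3>t_2>t_1$, and zero otherwise.

It is therefore supported where points 1 and 2 both lie in the past light cone of point 3. There it equals $4C_{123}\sM_{ab}\Pi$, where $a\in\{1,2\}$ labels the point with the larger $u$, $b$ labels the point with the larger $v$, and
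\begin{equation}\label{M}
\sM=\begin{pmatrix}\sin\pi h_{13}\sin2\pi h_2&\sin\pi h_{13}\sin\pi h_{23}\\ \sin\pi h_{13}\sin\pi h_{23}&\sin\pi h_{23}\sin2\pi h_1\end{pmatrix}.
\end{equation}
Note that $\det\sM=\sin\pi H\prod_{i<j}\sin\pi h_{ij}\neq0$.

In each of the four regions the Fourier integral factorizes. With $n_3=n_1+n_2$ and $p_3=p_1+p_2$,
\begin{equation}\label{cft3}
G^{(3)}_{\rm CFT}=4C_{123}\sum_{a,b=1}^2F_a(n_1,n_2)\,\sM_{ab}\,F_b(p_1,p_2)\equiv4C_{123}\,F(n)^T\sM F(p).
\end{equation}
Here
\begin{equation}\label{Fint}
F_1(n)=\int_{0<\sigma_1<\sigma_2}\frac{d\sigma_1d\sigma_2\;e^{in_1\sigma_1+in_2\sigma_2}}{(2\sinh\frac{\sigma_1}2)^{h_{13}}(2\sinh\frac{\sigma_2}2)^{h_{23}}(2\sinh\frac{\sigma_2-\sigma_1}2)^{h_{12}}},
\end{equation}
and $F_2$ follows by exchanging the labels 1 and 2 everywhere. Substituting $X=e^{-\sigma_1}$ and $Y=e^{\sigma_1-\sigma_2}$ gives
\begin{align}
F_1&=\int_0^1\!\!\int_0^1\frac{X^{h_3-in_3-1}\,Y^{h_2-in_2-1}\,dX\,dY}{(1-X)^{h_{13}}(1-Y)^{h_{12}}(1-XY)^{h_{23}}}\label{FXY}\\
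&=\sum_{j\ge0}\frac{(h_{23})_j}{j!}\,\rB(h_3-in_3+j,1-h_{13})\,\rB(h_2-in_2+j,1-h_{12}),\label{Fsum}
\end{align}
where $\rB$ is Euler's beta function. This is a ${}_3F_2$ series at unit argument. As usual, it is defined for general weights by analytic continuation.

At large $j$ the terms of \eqref{Fsum} have an expansion in $j^{H-3},j^{H-4},\dots$, with coefficients polynomial in the frequencies. Continuing past ${\rm Re}\,H=2$ thus adds only poles at integer $H$. As a function of the frequencies, $F_1$ has at most the poles of $\Gamma(h_2-in_2)\Gamma(h_3-in_3)$, and $F_2$ at most those of $\Gamma(h_1-in_1)\Gamma(h_3-in_3)$. The $j=0$ terms show that $F_1$ is singular at $n_2=-ih_2$ and $F_2$ at $n_1=-ih_1$. The two functions are therefore linearly independent.

For operators of integer spin, let $h_i$ be the right-moving weights and $h_i^L$ the left-moving ones. The correlator acquires integer powers of $\sinh(v_{ij}/2)$, which do not depend on the operator ordering. So \eqref{cft3} still holds, up to an overall sign, with
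\begin{equation}\label{cftspin}
F(p)\ \to\ \big(F^L_1(p),\ (-1)^{h^L_{12}-h_{12}}F^L_2(p)\big),
\end{equation}
where $F^L$ is built from the $h_i^L$.

\section{Real-time Correlators in Near-NHEK}

\subsection{Scalar fields}

A scalar of mass $\mu$ separates as $\Phi=S(\theta)Z(u,v,\rho)$, with $\cC Z=h(h-1)Z$ and
\begin{equation}\label{ang}
-\frac{(\sin\theta\,S')'}{\sin\theta}+\Big[\frac{m^2}{\sin^2\theta}+\Big(\frac{m^2}4-J\mu^2\Big)\sin^2\theta-2m^2+2J\mu^2\Big]S=h(h-1)S .
\end{equation}
We take $S$ real, with $\int S^2\sin\theta\,d\theta=1$. For physical modes we choose ${\rm Re}\,h\ge\frac12$, and we exclude $h=\frac12$. The ingoing solution is $Z_h(n,p)=e^{-inu-ipv}K_h(n,p)$, where
\begin{equation}\label{K}
K_h=\frac{\Gamma(h-in)\Gamma(h-ip)}{\Gamma(2h-1)\Gamma(1-in-ip)}\,\zeta^{-\frac i2(n+p)}(1-\zeta)^h\,{}_2F_1(h-in,h-ip;1-in-ip;\zeta).
\end{equation}
Here and below, ingoing means $(\rho-1)^{-i(n+p)/2}$ times a function analytic at $\rho=1$.

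Let $k_\nu=(\rho/2)^{-\nu}(1+O(1/\rho))$, with $\nu=h$ or $1-h$, be the Frobenius solutions at infinity. For $2h\notin\mathbb Z$,
\begin{equation}\label{G}
K_h=k_{1-h}+\cG_h\,k_h,\qquad \cG_h=\frac{\Gamma(1-2h)}{\Gamma(2h-1)}\frac{\Gamma(h-in)\Gamma(h-ip)}{\Gamma(1-h-in)\Gamma(1-h-ip)} .
\end{equation}
The source $B$ is the coefficient of $k_{1-h}$. The expectation value is $(2h-1)A$, where $A$ is the coefficient of $k_h$. This reproduces the scalar two-point function of \cite{CC}. When $2h$ is an integer, $K_h$ remains well defined and its expansion may contain logarithms.

The operators $E_\pm$ commute with $\cC$, shift $p$ to $p\mp i$, and preserve the ingoing condition. Comparing the coefficients of $\rho^{h-1}$ gives
\begin{equation}\label{ladder}
E_\pm Z_h(n,p)=\big(-ip\pm(h-1)\big)\,Z_h(n,p\mp i).
\end{equation}
The coefficient does not depend on $n$.

Now add a potential $\lambda\Phi_1\Phi_2\Phi_3$, so that $(\Box-\mu_3^2)\Phi_3=\lambda\Phi_1\Phi_2$. Turn on unit sources for one mode each of $\Phi_1$ and $\Phi_2$. The component $S_3\,e^{-in_3u-ip_3v}R(\rho)$ of $\Phi_3$ obeys
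\begin{equation}\label{second}
\big[\cC-h_3(h_3-1)\big]R=\lambda_{123}K_{h_1}K_{h_2},\qquad \lambda_{123}=\lambda\int_0^\pi d\theta\,\sin\theta\;\Sigma\,S_1S_2S_3 .
\end{equation}
We require $R$ to be ingoing and to have no source. At large $\rho$ it is then $Ak_{h_3}$ plus driven terms, whose exponents are $\pm h_1\pm h_2$ modulo integers.

Multiply \eqref{second} by $K_{h_3}(n_3,p_3)$ and integrate from 1 to $\rho_c$. The left side gives $(\rho^2-1)(K_{h_3}R'-RK_{h_3}')$, which vanishes at the horizon. At $\rho_c$ the term $Ak_{h_3}$ contributes $-2(2h_3-1)A$. By \eqref{generic}, the driven terms contribute only non-integer powers of $\rho_c$. The retarded three-point function is therefore
\begin{equation}\label{G3}
G^{(3)}_R=-\tfrac12\lambda_{123}\,I,\qquad I=\int_1^\infty d\rho\;K_{h_1}(n_1,p_1)K_{h_2}(n_2,p_2)K_{h_3}(n_3,p_3),
\end{equation}
where $I$ is the finite part, obtained by dropping those powers. Integrating the expansions at the two endpoints term by term shows that $I$ is meromorphic in the weights and momenta.

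We show in the next subsection that
\begin{equation}\label{main}
\boxed{\;I=\frac{2\gamma}{\pi^2}\,F(n)^T\sM F(p),\qquad \gamma=\frac{\Gamma(H-1)\Gamma(h_{12})\Gamma(h_{13})\Gamma(h_{23})}{\Gamma(2h_1-1)\Gamma(2h_2-1)\Gamma(2h_3-1)}\;}
\end{equation}
as an identity of meromorphic functions. The bulk correlator thus equals the CFT prediction \eqref{cft3} at all frequencies, with
\begin{equation}\label{C123}
C_{123}=-\frac{\lambda_{123}\,\gamma}{4\pi^2}.
\end{equation}
This is the AdS$_3$ coefficient of \cite{FMMR}, with the angular overlap as the coupling.

The agreement cannot be arranged by a choice of normalization. Since $F_1(n)$ and $F_2(n)$ are independent and $\sM$ is invertible, the frequency dependence at fixed $m_i$ determines the ratio $F_1(p)/F_2(p)$. No $m$-dependent rescaling of the operators changes this ratio.

As a check, let $h_{12}\to0$. All entries of $\sM$ tend to $\sin2\pi h_1\sin2\pi h_2$, and $F_1+F_2$ tends to $\prod_{i=1}^2\rB(h_i-in_i,1-2h_i)$. Then \eqref{main} gives $I\simeq2\cG_{h_1}\cG_{h_2}/h_{12}$. This is the pole produced by the term $\cG_{h_1}\cG_{h_2}(\rho/2)^{-1-h_{12}}$ in the integrand, and it is the factorized correlator found in \cite{BCS}.

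\subsection{The radial integral}

Both sides of \eqref{main} are meromorphic, so it suffices to take real momenta and
\begin{equation}\label{range}
\tfrac13<h_i<\tfrac12 .
\end{equation}

We first write $K_h$ as a Fourier integral. For a boundary point $x'=e^{u'}$, $y'=-e^{-v'}$, put $U=u-u'$, $V=v-v'$ and
\begin{equation}
\xi=\frac{(x-x')(y-y')-z^2}{z\,|x'y'|^{1/2}}=\frac2{\sqrt{1-\zeta}}\Big(\sqrt\zeta\cosh\frac{U+V}2-\cosh\frac{U-V}2\Big).
\end{equation}
The region $\xi>0$ has two components, exchanged by $(U,V)\to(-U,-V)$. In the one with $U,V>0$, the bulk point lies in the future of the boundary point. Let $\xi_+^{-2h}$ denote $\xi^{-2h}$ for $\xi>0$ and zero otherwise. Then
\begin{equation}\label{kernel}
\Gamma(1-2h)\Gamma(2h-1)\,K_h(n,p)=\int_{U,V>0}dU\,dV\,e^{inU+ipV}\,\xi_+^{-2h}.
\end{equation}
To verify this, multiply the right side by $e^{-inu-ipv}$ and change variables to $x',y'$. The integral over $y'<y-z^2/(x-x')$ is a beta integral, which leaves
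\begin{equation}
\rB(1-2h,h-ip)\,z^{2h}\int_0^xdx'\,x'^{\,h-1-in}(x-x')^{-h-ip}(z^2-xy+x'y)^{-h+ip}.
\end{equation}
Since $z^2-xy+x'y=e^{u-v}(1-\zeta x'/x)$, this is Euler's integral for the hypergeometric function in \eqref{K}, and \eqref{kernel} follows.

Insert \eqref{kernel} three times into $I$. Write $U_i=u-u_i$ for $i=1,2$ and $U_3=u_3-u$, and likewise for $V_i$, with point 3 held fixed. The absolute value of the integrand is its value at zero momenta. There $K_h$ is bounded near $\rho=1$ and is $O(\rho^{-h})$ at infinity. Since $H>1$, the multiple integral converges absolutely and may be reordered. Thus $I\prod_i\Gamma(1-2h_i)\Gamma(2h_i-1)$ is the Fourier transform, in the convention of \eqref{cft3}, of
\begin{equation}
W=4\prod_i|x_iy_i|^{h_i}\int\frac{dx\,dy\,dz}{z^3}\prod_{i=1}^3\Big(\frac z{D_i}\Big)^{2h_i},\qquad D_i=(x-x_i)(y-y_i)-z^2 .
\end{equation}
The domain consists of the points in the future of 1 and 2 and in the past of 3. These have $x>x_1>0$ and $y<y_3<0$, so the restriction to the wedge is automatic. The domain is empty unless 1 and 2 lie in the past of 3, in agreement with the support found in section 3.

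Next apply the inversion
\begin{equation}
\hat x=\frac{y_3-y}{D_3},\qquad \hat y=\frac{x_3-x}{D_3},\qquad \hat z=\frac z{D_3}.
\end{equation}
This isometry preserves time orientation and maps the past of point 3 onto the future of the origin. For $i=1,2$ it gives $\hat x_i=1/x_{3i}$, $\hat y_i=1/y_{3i}$ and $z/D_i=\hat z/(x_{3i}y_{3i}\hat D_i)$. The futures of the two image points lie inside the future of the origin, so the constraint from point 3 drops out:
\begin{equation}\label{What}
W=\frac{4\prod_i|x_iy_i|^{h_i}}{(x_{31}y_{31})^{2h_1}(x_{32}y_{32})^{2h_2}}\,\hat W,\qquad \hat W=\int d\hat x\,d\hat y\,d\hat z\;\hat z^{2H-3}\hat D_1^{-2h_1}\hat D_2^{-2h_2}.
\end{equation}
The last integral runs over the common future of the two image points.

By symmetry we may assume $\hat x_{12}>0$, that is, $u_1>u_2$. Replace $\hat y$ and $\hat z$ by
\begin{equation}
\eta=\hat y-\hat y_2-\frac{\hat z^2}{\hat x-\hat x_2},\qquad w=\frac{\hat z^2\,\hat x_{12}}{(\hat x-\hat x_1)(\hat x-\hat x_2)} .
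\end{equation}
Then $\hat D_2=(\hat x-\hat x_2)\eta$ and $\hat D_1=(\hat x-\hat x_1)(\eta-\hat y_{12}-w)$, so the integral factorizes:
\begin{align}
\hat W={}&\tfrac12\,\hat x_{12}^{1-H}\int_{\hat x_1}^\infty d\hat x\,(\hat x-\hat x_1)^{h_{23}-1}(\hat x-\hat x_2)^{h_{13}-1}\nonumber\\
&\times\int_0^\infty d\eta\,\eta^{-2h_2}\int_0^\infty dw\,w^{H-2}(\eta-\hat y_{12}-w)_+^{-2h_1}.
\end{align}
The $w$ integral is $\rB(H-1,1-2h_1)(\eta-\hat y_{12})_+^{h_{23}-1}$. The other two are also beta integrals, convergent in the range \eqref{range}. We obtain
\begin{equation}
\hat W=\frac{\rB(h_{23},1-2h_3)\,\rB(H-1,1-2h_1)}{2\,|\hat x_{12}\hat y_{12}|^{h_{12}}}\times\begin{cases}\rB(h_{23},h_{12}),&v_1>v_2,\\ \rB(1-2h_2,h_{12}),&v_1<v_2.\end{cases}
\end{equation}
Now apply the reflection formula to $1/\Gamma(1-h_{13})$, and to $1/\Gamma(2h_2)$ in the first case or $1/\Gamma(1-h_{23})$ in the second. This produces the entries $\sM_{11}$ and $\sM_{12}$. Since $\hat x_{12}=x_{12}/(x_{31}x_{32})$, and similarly for $\hat y_{12}$, the coordinate factors in \eqref{What} combine into $\Pi$. In all four regions,
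\begin{equation}
W=\frac2{\pi^2}\,\Gamma(H-1)\prod_{i<j}\Gamma(h_{ij})\prod_i\Gamma(1-2h_i)\;\sM_{ab}\,\Pi .
\end{equation}
Taking the Fourier transform proves \eqref{main}.

\subsection{Higher-point functions}

For a general polynomial potential, expand each line of a tree diagram in the harmonics \eqref{ang}. Each term is a product of angular overlaps and a radial amplitude. The radial amplitude is obtained by solving
\begin{equation}\label{tree}
\big[\cC-h(h-1)\big]\Psi=\Psi'\Psi''\cdots
\end{equation}
at successive vertices, starting from $N$ modes $Z_{h_j}(n_j,p_j)$. At each step $\Psi$ is ingoing and has no source. For generic weights and momenta these conditions determine it uniquely. Let $h$ be the weight of the last line and $A$ its response coefficient. We hold the weights of all lines fixed and treat the $p_j$ as complex variables.

The $E_\pm$ obey the Leibniz rule, commute with $\cC$ and preserve the ingoing condition. They change large-$\rho$ exponents only by integers, so they create no source. By uniqueness and induction on the vertices, acting with $E_\pm$ on the last line is the same as summing its action over the $N$ initial modes. With \eqref{ladder} and $p=\sum_jp_j$, this reads
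\begin{equation}\label{ward}
(-ip\mp h)\,A(p_1,\dots,p_N)=\sum_{j=1}^N\big(-ip_j\pm(h_j-1)\big)\,A(p_1,\dots,p_j\mp i,\dots,p_N).
\end{equation}
The same identities hold in the $n_j$, because $\cC$ is symmetric in $u$ and $v$. They are the Ward identities for $e^{\mp v}\partial_v$ and $e^{\mp u}\partial_u$, with sources of weights $1-h_j$ and a response of weight $h$. Every radial tree amplitude is thus covariant under $SL(2,R)_L\times SL(2,R)_R$. The warping enters only through the weights and the overlaps.

\subsection{Other perturbations}

Consider any set of tensor fields with a real, local, covariant action, expanded about a background that has the isometries of \eqref{metric}. By a mode of weight $h$ we mean a linearized solution that is smooth on the sphere, is proportional to $e^{-inu-ipv}$, and has $SL(2,R)_R$ Casimir $h(h-1)$. In this subsection we assume $h\pm ip\notin\mathbb Z$, which is automatic for real $h$ and $p\ne0$.

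Take components $\Phi_A$ in the frame $(E_+,E_-,\partial_\theta,\Lambda^{-1}\partial_v)$. Let $s_A$ be the number of lower $+$ indices minus the number of lower $-$ indices. The factors $e^{\mp v}$ in $E_\pm$ give $\Phi_A$ the momentum $p-is_A$. The frame is $SL(2,R)_R$ invariant, so each component obeys $\cC\Phi_A=h(h-1)\Phi_A$. The frame is also regular at the horizon. An ingoing mode therefore has the form
\begin{equation}\label{mode}
\Phi_A=S_A(\theta)\,Z_h(n,p-is_A).
\end{equation}
The radial Teukolsky functions of \cite{CC} are of this type.

In this frame the connection coefficients and background tensors depend only on $\theta$, and they conserve $s$. By \eqref{ladder}, a covariant derivative of \eqref{mode} again has the form \eqref{mode}, and its profile is obtained from $S_A$ by an operation independent of $n$. The field equations become ordinary differential equations in $\theta$ that do not contain $n$. We may therefore take $h$ and $S_A$ to be independent of $n$. With this choice \eqref{mode} has unit source.

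\paragraph{Two-point function.}
Let $h$, $n$ and $p$ be real, with $2h\notin\mathbb Z$. By \eqref{ladder} we can write $\Phi_A=\hat S_A(\theta)E_\pm^{|s_A|}Z$, with $Z=Z_h(n,p)$ and the sign that of $s_A$. The two Frobenius series in $Z$ cannot cancel each other in the field equations. The same expression is therefore a solution, $\Phi[Z]$, for every
\begin{equation}
Z=e^{-inu-ipv}(Bk_{1-h}+Ak_h).
\end{equation}

Following \cite{IL}, the response is the variable canonically conjugate to $B$ under radial evolution. It is read from the flux of the symplectic current $\varpi^\mu$ of the action \cite{LW},
\begin{equation}
\Omega(Z,Z')=\int d\theta\,\sqrt{-g}\;\varpi^\rho\big(\Phi[Z],\overline{\Phi[Z']}\big).
\end{equation}
This form is anti-Hermitian and independent of $\rho$. It equals $\sqrt{\rho^2-1}$ times a finite sum of products of the radial parts of $E\cdots EZ$ and $\overline{E\cdots EZ'}$, with coefficients independent of $n$.

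Evaluate it at large $\rho$. The $B\bar B'$ and $A\bar A'$ terms contain only the non-integer powers $\rho^{\pm(2h-1)-j}$, so they vanish. The mixed terms are fixed by the leading powers, which do not involve $n$. Hence
\begin{equation}
\Omega=\cN A\bar B'-\bar\cN B\bar A',
\end{equation}
with $\cN$ independent of $n$.

Now take $Z$ ingoing and $Z'$ outgoing, so that $(B,A)=(1,\cG_h)$ and $(B',A')=(1,\bar\cG_h)$. Then $\Omega=(\cN-\bar\cN)\cG_h$. Near the horizon $\Omega$ is $(\rho-1)^{-i(n+p)}$ times a Laurent series in $\sqrt{\rho-1}$. For $n+p\ne0$ this can be constant only if it vanishes. So $\cN$ is real, the response is $\cN A$, and
\begin{equation}\label{two}
G_R=\cN\,\cG_h(n,p),\qquad \cN\in\mathbb R .
\end{equation}
Pure gauge modes have $\cN=0$.

The formula proposed in \cite{CC} for spin $s$ has the same right-moving factor as $\cG_h$. For integer $s$, the reflection formula turns its left-moving factor into
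\begin{equation}\label{shift}
(-1)^s\frac{\Gamma(h-s-im)}{\Gamma(1-h+s-im)}=\left|\frac{\Gamma(h-s-im)}{\Gamma(h-im)}\right|^2\frac{\Gamma(h-im)}{\Gamma(1-h-im)} .
\end{equation}
Thus \eqref{two} establishes their formula for these modes, including its phase, up to a real constant. However, each mode has its own normalization, which can absorb the first factor on the right of \eqref{shift}. The two-point function cannot distinguish $h_L=h_R-s$ from $h_L=h_R$, or from any other integer shift.

\paragraph{Three-point function.}
We now allow complex weights again. As in \eqref{G3} and \cite{BVWA}, $G_R^{(3)}$ is the finite part of the cubic action per unit $du\,dv$, up to a fixed overall constant. The action is evaluated on two ingoing modes and on one outgoing mode with the opposite total momenta. The outgoing mode has components
\begin{equation}
\tilde S_A(\theta)\,e^{in_3u+iq_Av}K_{h_3}(n_3,q_A),\qquad q_A=p_3+is_A,
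\end{equation}
and obeys the reflected form of \eqref{ladder}. We take ${\rm Im}\,n_{1,2}$ large and continue afterwards. Total derivatives then drop out, since they vanish at the horizon and have no finite part at infinity.

Each term of the cubic Lagrangian $\mathcal L_3$ contracts derivatives of the three modes with a background tensor. Since $s$ is conserved,
\begin{equation}
\int d\theta\sqrt{-g}\,\mathcal L_3=\sum_{s_1,s_2}\lambda_{s_1s_2}\,K_{h_1}(n_1,p_1-is_1)K_{h_2}(n_2,p_2-is_2)K_{h_3}(n_3,p_3-is_1-is_2).
\end{equation}
The sum is finite. The $\lambda_{s_1s_2}$ are integrals of products of the angular profiles and do not depend on the frequencies. They converge because smooth tensors have bounded components in our frame. Since \eqref{main} holds for complex momenta, we can apply it to each term:
\begin{equation}\label{spin}
\boxed{\;G_R^{(3)}=F(n)^T\sM\,L,\qquad L=\frac{2\gamma}{\pi^2}\sum_{s_1,s_2}\lambda_{s_1s_2}\,F(p_1-is_1,p_2-is_2)\;}
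\end{equation}
For any spins and any number of derivatives, the frequency dependence is a combination of $F_1(n)$ and $F_2(n)$. This includes the three-graviton vertex of general relativity. Two structures are what one expects from a single $SL(2,R)$, since three points on a line have two cyclic orders. Equation \eqref{spin} gives their coefficients.

The pole structure follows from section 3. The only poles are at the linear quasi-normal frequencies of the three legs,
\begin{equation}
\omega_i=-2\pi iT_R(h_i+j),\qquad j=0,1,2,\dots
\end{equation}
Neither $F_1$ nor $F_2$ has poles in both $\omega_1$ and $\omega_2$, so the double residue in these variables vanishes. Two quasi-normal modes therefore produce no expectation value $\langle O_3\rangle$ at their sum frequency, as long as \eqref{generic} holds. They do drive a second-order field in the throat, which for scalars falls off as $\rho^{-h_1-h_2}$.

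\subsection{A test of the photon weights}

We now ask whether three-point functions with spin have the CFT form \eqref{cftspin} with $h_L=h_R-s$. One case can be solved explicitly. It lies outside the assumption $h\pm ip\notin\mathbb Z$, so we treat it directly.

Take a Maxwell field on \eqref{metric}, minimally coupled to a charged scalar with $J\mu^2=\frac14$. For $m=1$, equation \eqref{ang} is solved by $S\propto P_l^1(\cos\theta)$, with $h(h-1)=l(l+1)-\frac32$. We use the modes $l=1$ and $l=4$. Their Casimirs and weights are
\begin{equation}
\kappa=\tfrac12,\quad h=\tfrac12(1+\sqrt3);\qquad\quad \kappa'=\tfrac{37}2,\quad h'=\tfrac12(1+5\sqrt3).
\end{equation}

The photon with $l=1$, $m=0$ has $h_R=2$, and \cite{CC} assigns it $h_L=1$ or $3$. Let $Z(u,\rho)$ obey $\cC Z=2Z$, and take the potential
\begin{equation}
\mathcal A=f_1(\theta)\star dZ+f_2(\theta)\,Z\,(dv-\rho\,du),\qquad \star dZ=-(\rho^2-1)\partial_\rho Z\,du-\frac{\partial_uZ}{\rho^2-1}\,d\rho .
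\end{equation}
Using $d{\star}dZ=2Z\,du\wedge d\rho$, Maxwell's equations reduce to
\begin{equation}
(\Lambda f_1')'+\Lambda(2f_1+f_2)=0,\qquad (f_2'/\Lambda)'+2f_2/\Lambda+\Lambda(2f_1+f_2)=0 .
\end{equation}
The two polarizations are
\begin{equation}
(f_1,f_2)=(\cos\theta,\ \Lambda\sin\theta\cos\theta)\qquad\text{and}\qquad(f_1,f_2)=(1+\cos^2\theta,\ -2\Lambda\sin\theta).
\end{equation}

The vertex $\mathcal A^\mu j_\mu$ contains two angular integrals, the matrix elements of $f_1$ and of $f_2/\Lambda^2$ between $P_1^1$ and $P_4^1$. For the second polarization both vanish by parity. For the first, the matrix element of $\cos\theta$ vanishes, while that of $f_2/\Lambda^2=\frac12(\cos\theta+\cos^3\theta)$ does not. Only the term $Zj_v$ survives, and in it $\partial_v$ acts as a number.

On these modes the vertex is thus a nonzero constant times a product of three scalar wave functions. By \eqref{main}, the retarded functions have the CFT form with $h_L=h_R=2$ for the photon. The structure constant is the same whichever leg is the response. Any linear combination of the polarizations gives a multiple of the same result.

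It remains to show that $h_L=1$ or $3$ cannot give the same functions. Suppose the photon has $h_L=k$, and compare two processes. In the first, the photon and the $l=1$ mode are legs 1 and 2, and they drive the $l=4$ mode. In the second, the conjugate of the $l=4$ mode and the $l=1$ mode are legs 1 and 2, and they drive the photon. By \eqref{FXY}, $F_2^L=\varphi_k(h,h')$ in the first process and $F_1^L=\varphi_k(h',h)$ in the second. Here, with $d=h-h'$ and $p=1$,
\begin{equation}
\varphi_k(h,h')=\int_0^1\!\!\int_0^1\frac{X^{h'-ip-1}\,Y^{k-1}\,dX\,dY}{(1-X)^{h+h'-k}(1-Y)^{k+d}(1-XY)^{k-d}} .
\end{equation}
The two processes involve the same three operators, so the structure constant and the normalizations cancel in the ratio $\mathcal R_k=\varphi_k(h,h')/\varphi_k(h',h)$. The functions $F_a(n)$ are independent and $\sM$ is invertible. Agreement with the bulk therefore requires $\mathcal R_k=\pm\mathcal R_2$.

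After Euler's transformation, the $Y$ integral is
\[
\rB(k,1-k-d)\,(1-X)^{1-2k}\,{}_2F_1(1-k,1-k-d;1-d;X).
\]
The hypergeometric series terminates. Integrating it term by term gives
\begin{equation}
\varphi_k(h,h')=\frac{\rB(k,1-k-d)\,\Gamma(2-k-h-h')}{(1-d)_{k-1}}\;\frac{\Gamma(h'-ip)}{\Gamma(1-h-ip)}\;\mathcal P_k(\kappa-\kappa'),
\end{equation}
where
\begin{equation}
\mathcal P_1=1,\qquad \mathcal P_2(\delta)=\delta-2ip,\qquad \mathcal P_3(\delta)=\delta^2-2(\kappa+\kappa')-12p^2-6ip\,\delta .
\end{equation}
The first factor is real and nonzero, and the second does not depend on $k$. Up to a common factor and real multiples, $\mathcal R_k$ is thus $\mathcal P_k(-18)/\mathcal P_k(18)$. For $k=1,2,3$ this equals
\begin{equation}
1,\qquad -\frac{9+i}{9-i},\qquad \frac{137+54i}{137-54i}.
\end{equation}
The three phases are distinct modulo $\pi$. Hence the two operators dual to this photon cannot be spanned by primaries with $h_L=h_R\pm1$, when the scalars are given their usual weights $h_L=h_R$.

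\section{Real-time Correlators in NHEK}

For $\alpha=0$ the Poincar\'e coordinates of the auxiliary space are
\begin{equation}
x=t-\frac1r,\qquad y=-e^{-v},\qquad z=\sqrt{2/r}\;e^{-v/2}.
\end{equation}
They cover $y<0$, and $dt\,dv\,dr=4\,dx\,dy\,dz/z^3$. The ingoing radial function with source term $(r/2)^{h-1}$ is a Whittaker function,
\begin{equation}
K^0_h(\omega,p)=\frac{\Gamma(h-ip)}{\Gamma(2h-1)}(-i\omega)^{h-1}\,W_{ip,\,h-\frac12}(-2i\omega/r),\qquad {\rm Im}\,\omega>0 .
\end{equation}
It has the representation \eqref{kernel}, with $n$ replaced by $\omega$, $U=t-t'$, and
\begin{equation}
\xi=\frac{(x-x')(y-y')-z^2}{z\,|y'|^{1/2}}=\sqrt{\frac2r}\Big(rU\sinh\frac V2-\cosh\frac V2\Big).
\end{equation}
Indeed, the $U$ integral is a gamma integral, and the substitution $\coth(V/2)=1+2\tau$ turns the $V$ integral into the Laplace representation of the Whittaker function.

Section 4.2 now applies with the factors $|x_i|^{h_i}$ omitted. The integrals converge absolutely for ${\rm Im}\,\omega_{1,2}>0$, because $K^0_h$ decays exponentially as $r\to0$. We find
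\begin{equation}
\int_0^\infty dr\,K^0_{h_1}K^0_{h_2}K^0_{h_3}=\frac{2\gamma}{\pi^2}\,F^0(\omega)^T\sM F(p),
\end{equation}
where $F^0$ is \eqref{Fint} with each $2\sinh(\sigma/2)$ replaced by $\sigma$. Integrating first at fixed $\sigma_1/\sigma_2$ gives
\begin{equation}
F_1^0=\Gamma(2-H)\,\rB(1-h_{13},1-h_{12})\,(-i\omega_2)^{H-2}\,{}_2F_1\Big(2-H,1-h_{13};2-2h_1;-\frac{\omega_1}{\omega_2}\Big).
\end{equation}
The scalar correlator is that of a CFT with $T_L=1/2\pi$ and $T_R=0$, with the same structure constant \eqref{C123}. The frame becomes $E_\pm=e^{\mp v}(r^{-1}\partial_t+\partial_v\pm r\partial_r)$, and \eqref{ladder} is unchanged. So \eqref{spin} also holds, with $F^0(\omega)$ in place of $F(n)$.

\section{Kerr-Newman Case}

Consider a near-extremal Kerr-Newman black hole with rotation parameter $a>0$, charge $Q$ and $r_+^2=a^2+Q^2$. Its near-horizon metric \cite{HSS,CC} has the form \eqref{metric}, with $\phi$ replaced by $\phi/b$ and
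\begin{equation}
b=\frac{2ar_+}{r_+^2+a^2}=\frac1{2\pi T_L},\qquad \Sigma=r_+^2+a^2\cos^2\theta,\qquad \Lambda=\frac{2ar_+\sin\theta}{\Sigma}.
\end{equation}
We set $v=-\phi/b$. The background potential can be taken to be a function of $\theta$ times $dv-\rho\,du$. It then vanishes on $E_\pm$, so it enters the field equations only through their angular part. In this gauge a mode of charge $e$ has left-moving momentum \cite{CC}
\begin{equation}
p=bm+\frac{eQ^3}{r_+^2+a^2}=\frac{m-e\mu_L}{2\pi T_L},\qquad \mu_L=-\frac{Q^3}{2J}.
\end{equation}

This is linear in $m$ and $e$, so it is conserved at every vertex. The radial arguments above used only this conservation law and the frame $E_\pm$. Hence \eqref{G3}--\eqref{C123}, \eqref{ward} and the results of section 5 hold for charged scalars, with the Kerr-Newman weights and angular functions. The dual correlator has left-moving chemical potential $\mu_L$.

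Section 4.4 applies as well, with the metric and Maxwell perturbations taken together as the field $\Phi_A$. The coupled gravito-electromagnetic modes, which were not treated in \cite{CC}, therefore have the correlators \eqref{two} and \eqref{spin}, under the conditions on the weights stated there. Their near-extremal quasi-normal spectrum has recently been derived \cite{KN} from Hintz's separation of the Kerr-Newman equations \cite{Hintz}. Our argument does not use that separation, and it does not compute the weights.

\section{Conclusions and Discussions}

We have extended the comparison of real-time correlators in Kerr/CFT to nonlinear response. For scalars with a cubic potential, the retarded three-point function is exactly that of a thermal 2D CFT, in all four geometries considered. This tests the left-moving conformal structure in a way that the normalization of the operators cannot affect. For any tensor field and any local vertex, the frequency dependence is fixed up to two constants, which are given by angular integrals.

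The photon example marks a limit of the agreement. Two-point functions cannot detect an integer shift of $h_L$, and in that example the three-point function rules out $h_L=h_R\pm1$. The example involves an axisymmetric photon and one value of the scalar mass. It does not show that $h_L=h_R$ is correct for photons in general. To settle the corresponding question for gravitons one should evaluate the integrals $\lambda_{s_1s_2}$ for the Einstein action. We have not done this, nor have we evaluated the constants $\cN$.

All results are at tree level in the throat, with the Dirichlet-type condition used in \cite{CC}. For complex weights this condition is the analytic continuation of the one for real weights. It differs from the condition imposed by an asymptotically flat exterior. In particular, the vanishing double residue of section 4.4 concerns the throat response, and a prediction for quadratic ringdown at null infinity would require matching to the exterior at second order. The resonant weights excluded by \eqref{generic} can give poles in \eqref{main} and would need logarithmic counterterms.

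\end{document}
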